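\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{pb}{Problem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Spectral extrema of fan-free graphs with fixed size:\\ the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_n=K_1\vee P_{n-1}$ be the fan graph. Li, Zhao and Zou proved that, for $k\ge 3$, every $F_{2k+2}$-free graph $G$ with $m$ edges satisfies $\lambda(G)\le\frac{k-1+\sqrt{4m-k^2+1}}{2}$ once $m$ exceeds a certain polynomial of degree six in $k$. We show that the true threshold is $c^*k^2+O(k)$, where $c^*=2.5686\ldots$ is an explicit constant. For $k\ge10^4$ the inequality holds whenever $m\ge c^*k^2+20k$, and it fails for every $m$ with $\binom{2k+1}{2}\le m\le c^*k^2$. For every $k\ge3$ it holds whenever $m\ge 500k^2$. For $k\ge10^4$ and all $m$, we also determine the largest spectral radius of an $F_{2k+2}$-free graph with $m$ edges up to an absolute additive constant. There are three regimes, and the middle one is governed by the join of a regular graph with the union of a clique and an independent set. Quadratic bounds on the size follow for friendship graphs and theta graphs.

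\vskip 0.2cm
\noindent{\bf Keywords:} Spectral radius; Fan graph; Friendship graph; Theta graph; Threshold\vspace{1mm}

\noindent{\bf AMS Subject Classification:} 05C50; 05C35
\end{abstract}

\section{\normalsize Introduction}

All graphs are finite and simple. The \textit{size} $e(G)$ of a graph $G$ is its number of edges, and its \textit{spectral radius} $\lambda(G)$ is the largest eigenvalue of its adjacency matrix. We write $G\cup H$ for the disjoint union and $G\vee H$ for the join. By $\mathcal G(m,H)$ we mean the family of graphs of size $m$ that have no isolated vertex and no subgraph isomorphic to $H$.

Brualdi and Hoffman~\cite{BH} asked how large the spectral radius of a graph of given size can be. Forbidding a subgraph leads to the following question.

\begin{pb}[Brualdi--Hoffman--Tur\'an-type problem]\label{pb1}
Determine $\max\{\lambda(G):G\in\mathcal G(m,H)\}$.
\end{pb}

The first results concern cliques. Nosal~\cite{No} obtained the bound $\sqrt m$ for $H=K_3$, and Nikiforov~\cite{Ni} obtained $\sqrt{2m(1-1/r)}$ for $H=K_{r+1}$. For many graphs $H$ of chromatic number at most three, the extremal graph is a split graph $K_k\vee tK_1$. If this graph has $m$ edges, its spectral radius is
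\[
g_k(m)=\frac{k-1+\sqrt{4m-k^2+1}}{2}.
\]
Let $\theta_{1,p,q}$ consist of three internally disjoint paths of lengths $1,p,q$ with common ends. Li, Zhai and Shu proved the next theorem, which settled a conjecture of Zhai, Lin and Shu~\cite{ZLS} on cycles.

\begin{thm}[\cite{LZS}]\label{thmLZS}
Let $k\ge3$ and $m\ge4(k^2+3k+1)^2$. Every graph $G$ in $\mathcal G(m,\theta_{1,2,2k-1})\cup\mathcal G(m,\theta_{1,2,2k})$ satisfies $\lambda(G)\le g_k(m)$.
\end{thm}

The same bound was conjectured for large $m$ by Li, Lu and Peng~\cite{LLP} for the friendship graph $F_{k,3}=K_1\vee kK_2$, and by Yu, Li and Peng~\cite{YLP} for the fans $F_{2k+1}$ and $F_{2k+2}$, where $F_n=K_1\vee P_{n-1}$. Fans with $k=2$ were treated in~\cite{GL,YLP,ZW}. All the forbidden graphs in Theorem~\ref{thmLZS} and in these conjectures are subgraphs of $F_{2k+2}$. Li, Zhao and Zou confirmed both conjectures by the following result.

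\begin{thm}[\cite{LZZ}]\label{thmLZZ}
Let $k\ge3$ and $m\ge\frac94k^6+6k^5+46k^4+56k^3+196k^2$. Every $G\in\mathcal G(m,F_{2k+2})$ satisfies $\lambda(G)\le g_k(m)$, and equality holds only for $K_k\vee(\frac mk-\frac{k-1}2)K_1$.
\end{thm}

Later, Li, Liu and Zhang~\cite{LLZ} described the extremal graphs when $H$ can be made bipartite by deleting an edge. This covers theta graphs but not $F_{2k+2}$. Fang, Zhai and Zhang~\cite{FZZ} proved the bound $g_k(m)$ for graphs with no wheel $K_1\vee C_{2k}$, where $k\ge3$. Both papers fix $H$ and take $m$ sufficiently large. We know of no improvement of the range in Theorem~\ref{thmLZZ}, and so we consider the next problem.

\begin{pb}\label{pb2}
From which size on does the conclusion of Theorem~\ref{thmLZZ} hold, and what is the largest spectral radius below that size?
\end{pb}

The clique $K_{2k+1}$ with pendant edges shows that the threshold is at least $\frac52k^2$. It turns out that this is the right order but the wrong constant. For $2<t\le2.023$ put
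\begin{equation}\label{eq:mu}
f(t,a)=2+\frac{ta}{2}-\frac{a^2}{4}+\frac{t^2(t-2)}{a+t-2},\qquad \mu(t)=\min_{0\le a\le1}f(t,a).
\end{equation}
By Lemma~\ref{lem:mu} below, $\mu$ is increasing and the equation $\mu(t)=t^2-t+\frac12$ has a unique root $t^*$. Let $c^*=\mu(t^*)$. Numerically,
\[
t^*=2.0227\ldots,\qquad c^*=2.5686\ldots .
\]

Our first result enlarges the range of Theorem~\ref{thmLZZ} for every $k\ge3$.

\begin{thm}\label{thm1}
Suppose that $k\ge3$ and $m\ge500k^2$, or that $k\ge10^4$ and $m\ge c^*k^2+20k$. If $G\in\mathcal G(m,F_{2k+2})$, then $\lambda(G)\le g_k(m)$, with equality if and only if $G\cong K_k\vee(\frac mk-\frac{k-1}{2})K_1$.
\end{thm}

The second result shows that the constant $c^*$ cannot be lowered.

\begin{thm}\label{thm2}
Let $k\ge10^4$ and $\binom{2k+1}2\le m\le c^*k^2$. Then some $G\in\mathcal G(m,F_{2k+2})$ has $\lambda(G)>g_k(m)$.
\end{thm}

The third result solves Problem~\ref{pb1} for $F_{2k+2}$ and all sizes, up to a bounded error.

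\begin{thm}\label{thm3}
For $k\ge10^4$ and $m\ge1$,
\[
\max_{G\in\mathcal G(m,F_{2k+2})}\lambda(G)=O(1)+
\begin{cases}
\sqrt{2m}, & \text{if } m\le2k^2,\\[2pt]
k\,\mu^{-1}(m/k^2), & \text{if } 2k^2<m<c^*k^2,\\[2pt]
g_k(m), & \text{if } m\ge c^*k^2,
\end{cases}
\]
where the implied constant depends on neither $k$ nor $m$.
\end{thm}

Theorem~\ref{thm1} also gives a quadratic range in Theorem~\ref{thmLZS} and in the two corollaries of~\cite{LZZ}.

\begin{cor}\label{cor}
Theorem~\ref{thm1} remains true when $F_{2k+2}$ is replaced by any of $F_{2k+1}$, $F_{k,3}$, $C_{2k+1}$, $C_{2k+2}$, or by $\theta_{1,p,q}$ with $p,q\ge2$ and $p+q\in\{2k+1,2k+2\}$.
\end{cor}

As in \cite{LZZ,LZS,ZLS}, we start from the second-order eigenvalue equation at a vertex with the largest Perron coordinate, and we examine the core of its neighborhood. Our description of neighborhoods comes from Kopylov's disintegration theorem~\cite{Ko}. We reduce a counterexample by deleting vertices with small coordinates, in the spirit of the dense-core method of Fang, Lin and Zhai as used in~\cite{FZZ}. Here the deletion can be continued until the spectral radius is close to $t^*k$. The main new step is a sharp lower bound on the size at that point (Lemma~\ref{lem:key}), which uses the neighborhoods of many vertices simultaneously.

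\vspace{2mm}
\noindent{\bf Organization.} Section~\ref{sec2} contains notation and basic lemmas. Section~\ref{sec3} studies the $F_{2k+2}$-free graphs with $\lambda(G)\ge g_k(m)$. The construction and the proofs of the main results are in Section~\ref{sec4}, and Section~\ref{sec5} discusses what remains open.

\section{\normalsize Preliminaries}\label{sec2}

\noindent{\bf Notation.} Throughout, $k\ge3$. For a vertex set $U$, let $N_U(v)=N(v)\cap U$, $d_U(v)=|N_U(v)|$, $E(U)=E(G[U])$ and $e(U)=|E(U)|$. We identify a component with its vertex set. For a function $z$ on the vertices, $z(U)=\sum_{v\in U}z_v$. We write $a_+=\max\{a,0\}$. Put
\[
h(\lambda)=\lambda^2-(k-1)\lambda+\binom k2,\qquad h_0(\lambda)=\lambda^2-k\lambda+\frac{k^2}2,\qquad \Phi(G)=h(\lambda(G))-e(G).
\]
Then $h(g_k(m))=m$, $h(\lambda)=h_0(\lambda)+\lambda-\frac k2$, $h_0(t^*k)=c^*k^2$ and $\Phi(K_k\vee tK_1)=0$. For $2k<\lambda\le2.023k$ we write $\delta=\lambda-2k$ and
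\[
M(\lambda,a)=k^2f\Big(\frac\lambda k,\frac ak\Big)=2k^2+\frac{\lambda a}2-\frac{a^2}4+\frac{\lambda^2\delta}{a+\delta},\qquad M(\lambda)=k^2\mu\Big(\frac\lambda k\Big).
\]

\noindent{\bf Some basic lemmas.}

\begin{lem}\label{lem:mu}
Every minimizer $a$ in \eqref{eq:mu} satisfies $12(t-2)<a<0.35$. The function $\mu$ is continuous, it tends to $2$ as $t\to2$, and $\mu(t_2)-\mu(t_1)\ge9(t_2-t_1)$ for $t_1<t_2$. The root $t^*$ exists, is unique, and lies in $(2.022,2.0228)$. Moreover,
\begin{equation}\label{eq:slope}
\frac{M(\lambda)-h_0(\lambda)}{\lambda-t^*k}\ge5k\qquad\text{for }\lambda\in(2k,2.023k]\setminus\{t^*k\}.
\end{equation}
\end{lem}
\begin{proof}
Let $d=t-2$. The derivative $\partial_af$ has the sign of $(t-a)(a+d)^2-2t^2d$. This is negative for $a\le12d$, since $169d<2t$. It is positive for $0.35\le a\le1$, since there $(2-a)a^2>0.2>2t^2d$. If $a$ is a minimizer for $t_2$, then for $t\le t_2$ we have
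\[
\partial_tf\ge\frac{t^2a}{(a+d)^2}\ge4\cdot\frac{12}{13}\cdot\frac1{0.373}>9 .
\]
Hence $\mu(t_2)-\mu(t_1)\ge f(t_2,a)-f(t_1,a)\ge9(t_2-t_1)$. Continuity is clear, and the limit follows from $2\le\mu(t)\le f(t,\sqrt d)$.

The function $t^2-t+\frac12$ has slope less than $4$, so it only remains to locate a sign change. At $t=2.022$ we have $\mu(t)\le f(t,0.3)<2.561<t^2-t+\frac12$. At $t=2.0228$ the function $f(t,\cdot)$ is convex on $[0,0.35]$, with $f(t,0.307)>2.5698$ and $|\partial_af(t,0.307)|<0.001$. Thus $\mu(t)>2.5694>t^2-t+\frac12$.
\end{proof}

We use Kopylov's theorem in the form given in \cite[Theorem 5.1]{FKL}.

\begin{lem}[\cite{Ko}]\label{lem:Ko}
Let $n\ge c\ge5$ and $t=\lfloor\frac{c-1}2\rfloor$. Let $H$ be a $2$-connected graph of order $n$ that is edge-maximal without a cycle of length at least $c$. Repeatedly delete vertices of degree at most $t$. Then either nothing remains, or what remains is a clique of order $s$ with $t+2\le s\le c-2$. In the second case, the same clique remains after repeatedly deleting from $H$ vertices of degree at most $c-s$.
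\end{lem}

\begin{lem}\label{lem:pair}
Let $J$ be a connected $P_{2k+1}$-free graph. There are a set $C\subseteq V(J)$, an integer $0\le j\le k-1$ with $|C|+j\le2k$, and an ordering of $V(J)$ that begins with $C$, such that every vertex outside $C$ has at most $j$ earlier neighbors.
\end{lem}
\begin{proof}
If $|J|\le2k$, take $C=V(J)$ and $j=0$. Otherwise $K_1\vee J$ is $2$-connected, has at least $2k+2$ vertices, and has no cycle of length at least $2k+2$. Add edges until it is edge-maximal, and apply Lemma~\ref{lem:Ko} with $c=2k+2$. If nothing remains, then $J$ has no subgraph of minimum degree at least $k$, and we take $C=\emptyset$ and $j=k-1$. If a clique of order $s$ remains, then it contains the added vertex, which is adjacent to all others. Let $C$ be the rest of the clique, let $j=2k+1-s$, and reverse the order of the second deletion process.
\end{proof}

We call $(C,j)$ a \textit{Kopylov pair} of $J$.

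From here to the end of Section~\ref{sec3}, $G=(V,E)$ is a connected $F_{2k+2}$-free graph with size $m$ and spectral radius $\lambda$. Every neighborhood in $G$ is $P_{2k+1}$-free. Let $x$ be the Perron vector, scaled so that $x_{u^*}=\max_vx_v=1$, and let $y_v=1-x_v$. We call $x(U)$ the \textit{weight} of $U$. Put
\[
R=N(u^*),\qquad S=V\setminus(R\cup\{u^*\}),\qquad \sigma=x(V\setminus R)=1+x(S).
\]
Then $x(R)=\lambda$ and $x(V)=\lambda+\sigma$. For $U\subseteq V$ let
\[
W(U)=\sum_{vw\in E(U)}x_vx_w,\qquad L(U)=\sum_{vw\in E(U)}(x_v+x_w-1)=W(U)-\sum_{vw\in E(U)}y_vy_w .
\]
For every $\psi:V\to\mathbb R$, the eigenvalue equations give
\begin{equation}\label{eq:test}
m=\lambda\sum_{v\in V}\psi_vx_v+\sum_{vw\in E}(1-\psi_vx_w-\psi_wx_v).
\end{equation}
Taking $\psi$ to be the indicator of $R$ gives the standard identity (see \cite{FZZ,LZZ,LZS})
\begin{equation}\label{eq:std}
\lambda^2-m=L(R)-\sum_{w\in S}d_R(w)y_w-e(S).
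\end{equation}
Taking $\psi=1-x/2$ gives
\begin{equation}\label{eq:quad}
2m-\lambda^2=\lambda\sigma+\lambda\sum_{v\in V}x_vy_v+2\sum_{vw\in E}y_vy_w .
\end{equation}

A vertex $v$ is \textit{light} if $x_v<\frac12$. An ordered pair $(v,w)$, possibly with $v=w$, has weight $x_vx_w$. The pair is \textit{open} if $vw\notin E$ or both vertices are light. Since $x(V\setminus N(v))=\sigma+\lambda y_v$, identity \eqref{eq:quad} shows that
\begin{equation}\label{eq:non}
\sum_{v\in U}x_v\,x(V\setminus N(v))+2\sum_{vw\in E}y_vy_w\le2m-\lambda^2\qquad\text{whenever }x(U)\le\lambda .
\end{equation}
Two light vertices satisfy $x_vx_w\le y_vy_w$, so we obtain the following.

\begin{lem}\label{lem:open}
If $x(U)\le\lambda$, then the open pairs in $U\times V$ have total weight at most $2m-\lambda^2$.
\end{lem}

For $v\in R$ let $r_v=x(N_R(v))$ and $\nu_v=x(V\setminus(R\cup N(v)))$, so that $\lambda x_v=r_v+\sigma-\nu_v$. For a component $J$ of $G[R]$, let $X=x(J)$ and let $\mathbb E$ denote the average over $v\in J$ with weights $x_v/X$. Put $r=\mathbb E\,r_v=2W(J)/X$ and $\nu=\mathbb E\,\nu_v$. Inequality \eqref{eq:non} with $U=R$ gives $\lambda^2-m\le L(R)-\frac12\sum_{v\in R}x_v\nu_v$. Therefore
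\begin{equation}\label{eq:PhiJ}
\Phi(G)\le\sum_J\Phi_J,\qquad\text{where }\ \Phi_J=L(J)-\frac{X\nu}2-(k-1)X+\binom k2\frac X\lambda .
\end{equation}
As $L(J)\le Xr/2$,
\begin{equation}\label{eq:rnu}
\Phi_J\ge0\quad\text{implies}\quad r-\nu\ge(k-1)\Big(2-\frac k\lambda\Big).
\end{equation}

\begin{lem}\label{lem:round}
Let $J$ be a component of $G[R]$ with Kopylov pair $(C,j)$. Put $i=k-j$ and $s=k+i$. If $X\ge s$, then
\begin{equation}\label{eq:round}
L(J)\le\binom s2+j(X-s)=(k-1)X-\binom k2+1-(i-1)\Big(X-k-1-\frac{3i}2\Big).
\end{equation}
\end{lem}
\begin{proof}
The polytope $\{z\in[0,1]^J:z(J)\ge s\}$ has integral vertices. So the restriction of $x$ to $J$ is a convex combination of indicators of sets $U$ with $|U|\ge s$. The expression $L(J)$ is affine in $x$, and its value at the indicator of $U$ is at most $e(U)$. Since $|C|\le s$, we have $e(U)\le\binom s2+j(|U|-s)$. Averaging proves the inequality. The equality is an identity in $X$.
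\end{proof}

\begin{lem}\label{lem:tri}
Every component $J$ of $G[R]$ satisfies $(r+\sigma-\nu)(r-k)\le\frac12Xr+\nu(2X-r)$.
\end{lem}
\begin{proof}
By the Erd\H os--Gallai theorem~\cite{EG}, a $P_{2k+1}$-free graph of order $n$ has at most $(k-\frac12)n$ edges. Apply this to the random subset of $N(v)$ that contains each $w$ independently with probability $x_w$. We get $W(N(v))\le k\lambda x_v$, and hence
\[
\mathbb E\,W(N(v))\le k(r+\sigma-\nu).
\]
The ends of an edge $ww'$ of $J$ have common neighbors of weight at least $r_w+r_{w'}-X$ in $J$. Thus
\[
\mathbb E\,W(N_J(v))\ge\frac1X\sum_{ww'\in E(J)}x_wx_{w'}(r_w+r_{w'}-X)=\mathbb E\,r_v^2-\frac{Xr}2\ge r^2-\frac{Xr}2 .
\]
The edges between $N_J(v)$ and $N(v)\setminus R$ contribute at least $\sum_{w\in N_J(v)}x_w(\sigma-\nu_v-\nu_w)$ to $W(N(v))$. The average of this sum is $\sigma r-2\,\mathbb E(r_v\nu_v)\ge\sigma r-2X\nu$. Altogether $r^2-\frac12Xr+\sigma r-2X\nu\le k(r+\sigma-\nu)$, which is the assertion.
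\end{proof}

\begin{lem}\label{lem:far}
Let $\lambda\ge21k$. Then $\Phi(G)\le1$. If every component of $G[R]$ has weight at most $3k$, then $\Phi(G)<0$.
\end{lem}
\begin{proof}
If $X>3k$, then Lemma~\ref{lem:round} gives $L(J)\le(k-1)X-\binom k2+1$, so $\Phi_J\le X/\lambda$. By \eqref{eq:PhiJ}, it suffices to show that $\Phi_J<0$ when $X\le3k$.

Suppose that $X\le3k$ and $\Phi_J\ge0$. By \eqref{eq:rnu}, $r-\nu\ge1.9(k-1)\ge1.26k$. Lemma~\ref{lem:tri} gives
\[
\sigma(r-k)\le k(1.5r+5\nu)\le k(6.5r-6.3k)\le7.3k(r-k),
\]
so $\sigma\le7.3k$. Since $L(J)>0$, some $v\in J$ has $x_v>\frac12$. Then $\lambda/2<\lambda x_v\le X+\sigma\le10.3k$, a contradiction.
\end{proof}

\section{\normalsize Characterizing the graphs with $\Phi(G)\ge0$}\label{sec3}

We first show that such a graph is either a split graph or has a vertex whose deletion increases $\Phi$. We then bound the size from below when $\lambda$ is close to $2k$.

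\subsection{\normalsize Deleting a vertex}

\begin{lem}\label{lem:del}
Suppose that $\lambda\ge21k$, or that $k\ge10^4$ and $\lambda\ge2.02k$. If $\Phi(G)\ge0$ and $G$ is not of the form $K_k\vee tK_1$, then there is a vertex $w$ such that $\lambda'=\lambda(G-w)$ satisfies
\[
0<\lambda-\lambda'<1\qquad\text{and}\qquad\Phi(G-w)\ge\Phi(G)+\tfrac14(\lambda-\lambda').
\]
\end{lem}
\begin{proof}
Let $h'=2\lambda-k+1$ and $\theta_w=\|x\|^2/x_w-x_w-h'$. We have $\lambda'<\lambda$ because $G$ is connected. The Rayleigh quotient of $x$ restricted to $G-w$ gives
\[
\lambda-\lambda'\le\frac{\lambda x_w^2}{\|x\|^2-x_w^2}=\frac{\lambda x_w}{h'+\theta_w}.
\]
Also $d(w)\ge\lambda x_w$ and $h(\lambda)-h(\lambda')\le h'(\lambda-\lambda')$. Hence any $w$ with $\theta_w\ge\frac14$ has the required properties. We assume that $\theta_w<\frac14$ for all $w$, and we show that $G\cong K_k\vee tK_1$.

Put $\sigma_0=x(S)$. By \eqref{eq:quad} and $m\le h(\lambda)$,
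\[
\lambda\|x\|^2\ge2\lambda(\lambda+\sigma)-2m\ge(k+\sigma_0)h'+(k-1)\sigma_0 .
\]
Let $w\in R$, so that $\lambda x_w\le1+r_w+\sigma_0$. If $r_w\le k-\frac32$, then
\[
\theta_w\ge\frac{h'/2+(k-1)\sigma_0}{k-\frac12+\sigma_0}-1\ge\frac12 .
\]
If $r_w\le k-1$ and $\sigma_0\ge0.8$, then
\[
\theta_w\ge\frac{(k-1)\sigma_0}{k+\sigma_0}-\min\Big\{1,\frac{k+\sigma_0}\lambda\Big\}\ge\frac14 .
\]
Indeed, the first fraction is at least $\frac54$ for $\sigma_0\ge5$, while on $[0.8,5]$ the middle expression is concave and is at least $\frac14$ at both ends. Consequently, for all $w\in R$,
\begin{equation}\label{eq:rw}
r_w>k-\tfrac32,\qquad\text{and}\qquad r_w>k-1\ \text{ if }\sigma_0\ge0.8 .
\end{equation}

{\bf Case 1.} $\sigma_0\ge0.8$. Now $G[R]$ has minimum degree at least $k$. By Lemma~\ref{lem:pair}, each of its components has at most $2k$ vertices. Lemma~\ref{lem:far} excludes $\lambda\ge21k$, so $k\ge10^4$. Every component has weight in $(k-1,2k]$, and hence there are at least two components. Counting the pairs between one component and the rest of $R$, Lemma~\ref{lem:open} gives
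\[
2(k-1)(\lambda-k+1)\le2m-\lambda^2\le(\lambda-k)^2+2\lambda .
\]
This forces $\lambda>2.9k$. By \eqref{eq:PhiJ} and \eqref{eq:rnu}, some component $J$ has $r-\nu\ge1.65k$. By the Cauchy--Schwarz inequality, $r+\sigma-\nu=\lambda\,\mathbb E\,x_v\ge\lambda X/(2k)$. Dividing the inequality of Lemma~\ref{lem:tri} by $X/2$ and using $X\le2k$, we get
\[
2.9(r-k)\le r+\nu(4-r/k)\le r+2.35(r-1.65k).
\]
Thus $r>2k$, which contradicts $r\le X\le2k$.

{\bf Case 2.} $\sigma_0<0.8$. Suppose that a component of $G[R]$ has at most $2k$ vertices, and let $w$ be its heaviest vertex. Then $\lambda x_w\le1.8+2kx_w$, so $\lambda x_w\le1.8\lambda/(\lambda-2k)\le k-\frac12$. This contradicts \eqref{eq:rw}, since $\lambda x_w\ge1+r_w$.

So every component $J$ has more than $2k$ vertices, and the last vertex in the ordering of Lemma~\ref{lem:pair} has degree at most $j$ in $J$. By \eqref{eq:rw}, this degree equals $j=k-1$, and that vertex has a neighbor $v\in J$ with $x_v>\frac34$. Then $x(J)\ge\lambda x_v-1.8>\lambda/2$. It follows that $G[R]$ is connected and has minimum degree exactly $k-1$.

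Let $C$ consist of the first $k+1$ vertices of $R$. Every later vertex has at most $k-1$ earlier neighbors. Hence $\xi:=e(R)-(k-1)|R|+\binom k2\le1$, and $\xi=1$ only if $C$ is a clique. Every $w\in S$ has $y_w>0.2$, so
\[
\sum_{w\in S}d_R(w)y_w+e(S)\ge0.2\sum_{w\in S}d(w)\ge0.2\lambda\sigma_0\ge\sigma_0 .
\]
Together with \eqref{eq:std} and $\lambda=|R|-y(R)$, this gives
\begin{equation}\label{eq:xi}
0\le\Phi(G)\le\xi-\sum_{v\in R}(d_R(v)-k+1)y_v-\sigma_0 .
\end{equation}
Summing the eigenvalue equations over $C$, we have
\[
\lambda x(C)\le kx(C)+(k-1)(\lambda-x(C))+(k+1)(1+\sigma_0).
\]
Thus $x(C)\le k-1+\frac{2k+(k+1)\sigma_0}{\lambda-1}<k+\sigma_0$, that is, $y(C)+\sigma_0>1$. By \eqref{eq:xi}, $C$ is not a clique. Hence $\xi\le0$, and all terms in \eqref{eq:xi} vanish.

So $S=\emptyset$, and each $v\in R$ has $d_R(v)=k-1$ or $x_v=1$. In the latter case $v$ is adjacent to all other vertices. Let $q\le k-1$ be the number of such vertices in $R$. Counting edges gives $0=\xi=-\frac12(k-1-q)(|R|-k)$. Thus $q=k-1$, and $G\cong K_k\vee tK_1$.
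\end{proof}

\subsection{\normalsize Neighborhoods when $\lambda$ is close to $2k$}

The rest of this section proves the following key lemma.

\begin{lem}\label{lem:key}
Let $k\ge10^4$ and $2k<\lambda\le2.023k$. If $\Phi(G)>1$, then $m\ge M(\lambda)$.
\end{lem}

We assume from now on that these hypotheses hold and that $m<M(\lambda)$. Put
\[
\eta=2m-\lambda^2-(\lambda-k)^2=2(m-h_0(\lambda)).
\]
From $m<h(\lambda)$, \eqref{eq:slope} and \eqref{eq:quad}, respectively, we obtain
\begin{equation}\label{eq:eta}
\eta<3.1k,\qquad \eta<-0.1k^2\ \text{ if }\delta\le0.01k,\qquad \sigma\le0.52k .
\end{equation}
Let $J_0$ be a heaviest component of $G[R]$, with Kopylov pair $(C_0,j_0)$. Put $Z_0=R\setminus C_0$ and $p_0=2k-x(C_0)$. Then $j_0\le p_0$, $x(Z_0)=p_0+\delta$, and
\begin{equation}\label{eq:Z0}
x(N(w)\setminus Z_0)\le p_0+\sigma\qquad\text{for all }w\in Z_0 .
\end{equation}

\begin{lem}\label{lem:str}
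We have $p_0<0.334k$. For every $v\in V$ there are sets $C_v\subseteq V$ and $Z_v\subseteq N(v)$, with $C_{u^*}=C_0$ and $Z_{u^*}=Z_0$, such that the following hold for $p_v=2k-x(C_v)$.
\begin{enumerate}[\rm(i)]
\item $|C_v|\le2k$, $p_v\le0.37k$ and $2p_v+\sigma\le0.985k$.
\item $x(N(v)\setminus Z_v)\le x(C_v)$.
\item Every vertex of $Z_v$ is light and has at most $2k-|C_v|$ neighbors in $C_v$.
\item $x(Z_v\cup Z_0)\ge p_v+\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
We use three claims.

\begin{claim}\label{cl1}
Let $U\subseteq N(v)$ with $x(U)\le\lambda$. Let $J$ be a component of $G[N(v)]$ that maximizes $x(J\cap U)$, and let $(C,j)$ be a Kopylov pair of $J$. If $\max\{j,\delta\}\le p\le k$ and $x(C)\le2k-p\le x(U)$, then the open pairs in $U\times U$ have weight at least $(x(U)-p)^2-4(k-p)^2$.
\end{claim}
\begin{proof}[\bf Proof of Claim~\ref{cl1}]
Put $c=2k-p$, $X=x(U)$ and $X_1=x(J\cap U)$. Note that $X-c\le p+\delta\le2p$. The non-adjacent pairs in $U\times U$ have weight $X^2-2W(U)$, so it is enough to prove $2W(U)\le c^2+2p(X-c)$.

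If $X_1\le c$, then every component meets $U$ in weight at most $c$. By convexity, the squares of these weights sum to at most $c^2+(X-c)^2$, and we are done.

If $X_1>c$, lay out the vertices $w\in J\cap U$, in order, as consecutive intervals of length $x_w$ in $[0,X_1]$. If $t$ lies in the interval of $w$, then the earlier neighbors of $w$ in $U$ have weight at most $t$, and at most $j\le p$ when $t>c$. Integrating gives $W(J\cap U)\le\frac12c^2+p(X_1-c)$. Finally, $W(U\setminus J)\le\frac12(X-X_1)^2\le p(X-X_1)$.
\end{proof}

\begin{claim}\label{cl2}
$p_0<0.334k$.
\end{claim}
\begin{proof}[\bf Proof of Claim~\ref{cl2}]
Let $X=x(J_0)$. If $X<1.5k$, then the pairs from different components of $G[R]$ have weight at least $3k(\lambda-1.5k)>1.5k^2$. This contradicts Lemma~\ref{lem:open} and \eqref{eq:eta}, so $X\ge1.5k$.

Suppose that $j_0>k/2$. Then Lemma~\ref{lem:round} applies to $J_0$ with $1\le i<k/2$. Also $L(R\setminus J_0)\le\frac12(\lambda-X)^2\le j_0(\lambda-X)$. So $L(R)$ is at most the expression in \eqref{eq:round} with $\lambda$ in place of $X$, which is at most $(k-1)\lambda-\binom k2+1$. Now \eqref{eq:std} gives $\Phi(G)\le1$, a contradiction. Hence $j_0\le k/2$.

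If $p_0\ge0.334k$, apply Claim~\ref{cl1} with $U=R$ and $p=\max\{j_0,0.334k\}\le k/2$. By Lemma~\ref{lem:open},
\[
\eta\ge(\lambda-p)^2-4(k-p)^2-(\lambda-k)^2=(k-p)(3p-k+2\delta)\ge0.001k^2 .
\]
This contradicts \eqref{eq:eta}.
\end{proof}

\begin{claim}\label{cl3}
Let $x(N(v)\cup Z_0)\ge\lambda$. Let $(C,j)$ be a Kopylov pair of a component $J$ of $G[N(v)]$, and suppose that $p=2k-x(C)\le0.37k$. Then $2p+\sigma\le0.985k$, and all vertices of $N(v)\setminus C$ are light. Moreover, $2p_0+\sigma\le0.935k$.
\end{claim}
\begin{proof}[\bf Proof of Claim~\ref{cl3}]
We have $j\le p$. Every $w\in N(v)\setminus C$ satisfies
\begin{equation}\label{eq:tail}
\lambda x_w\le j+x(V\setminus C)\le2p+\delta+\sigma .
\end{equation}
Since $0.985k+\delta<\lambda/2$, it suffices to prove the two inequalities. By \eqref{eq:eta} and \eqref{eq:tail}, we already know that $x_w<\frac23$ on $N(v)\setminus C$. The vertices $w\in N(v)\setminus J$ are light, because they satisfy $\lambda x_w\le p+\delta+\sigma<k$.

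We run the following argument twice. The first time, $(v,C)=(u^*,C_0)$ and $Z'=\emptyset$. The second time, $(v,C)$ is arbitrary and $Z'=Z_0$. By then we know that $Z_0$ consists of light vertices and that $2p_0+\sigma\le0.935k$, so we may assume $p\ge p_0$.

In both cases $x(N(v)\cup Z')\ge\lambda$. Let $Z=(N(v)\setminus C)\cup Z'$, so that $x(Z)\ge p+\delta$. Use \eqref{eq:test} with $\psi=1$ on $Z$ and $\psi=\frac12$ elsewhere. The term of an edge $ww'$ is bounded as follows.
\begin{itemize}
\item If $w,w'\notin Z$, it is nonnegative.
\item If $w\in Z$ and $w'\notin Z$, it equals $1-x_{w'}-\frac12x_w\ge-\frac12x_wx_{w'}$.
\item If $w,w'\in Z$, it equals $1-x_w-x_{w'}$. As both weights are below $\frac23$, this is at least $-\frac12x_w$. It is at least $-\frac12x_wx_{w'}$ if $w$ is light, and it is nonnegative if both ends are light.
\end{itemize}
Charge each negative term to its end in $Z'$ if there is one. Otherwise charge it to its only end in $Z$ or, if both ends are in $Z$, to the later end in the ordering of $J$. By \eqref{eq:Z0}, a vertex $w\in Z'$ is charged at most $\frac12x_w(p_0+\sigma)$. A vertex $w\in Z\setminus Z'$ is charged only for earlier neighbors in $J$ and for neighbors outside $N(v)\cup Z'$. So it is charged at most $\frac12x_w(j+\sigma)$. Therefore
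\[
2m-\lambda^2\ge\lambda\sigma+(p+\delta)(\lambda-p-\sigma)=\sigma(2k-p)+(\lambda-k)^2-(k-p)^2 .
\]
This rearranges to
\[
2p+\sigma\le p+\frac{k^2+\eta}{2k-p}.
\]
By \eqref{eq:eta}, the right side is at most $0.935k$ for $p\le0.334k$, and at most $0.985k$ for $p\le0.37k$.
\end{proof}

We now define the sets. If $x(N(v)\setminus Z_0)\le x(C_0)$, take $C_v=C_0$ and $Z_v=N(v)\cap Z_0$. This covers $v=u^*$, and (i)--(iv) follow from Claims~\ref{cl2} and~\ref{cl3}.

Suppose that $x(N(v)\setminus Z_0)>x(C_0)$, that is, $x(N(v)\cup Z_0)>\lambda$. Put $z=x(Z_0)=p_0+\delta$, and choose $U\subseteq N(v)\setminus Z_0$ with $\lambda-z-1\le x(U)\le\lambda-z$. Take $J$ and $(C,j)$ as in Claim~\ref{cl1}, and set $C_v=C$ and $Z_v=N(v)\setminus C$. By Claim~\ref{cl3}, properties (i)--(iv) hold provided that $p_v\le0.37k$.

Assume that $p_v>0.37k$, and let $p=\max\{j,0.37k\}$. We count open pairs in $(U\cup Z_0)\times V$. Claim~\ref{cl1} bounds those in $U\times U$. All vertices of $Z_0$ are light, so by \eqref{eq:Z0} the open pairs in $Z_0\times V$ have weight at least $z(\lambda-p_0)$, and those in $U\times Z_0$ have weight at least $z(x(U)-p_0-\sigma)$. Replacing $x(U)$ by $\lambda-z$ changes the total by at most $5k$. Lemma~\ref{lem:open} gives
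\[
2m-\lambda^2+5k\ge(\lambda-p)^2-4(k-p)^2+z(2p-2p_0-\sigma),
\]
and hence
\[
\eta+5k\ge(k-p)(3p-k+2\delta)+z(2p-0.935k).
\]
The right side is concave in $p\in[0.37k,k]$, and $\delta\le z\le0.334k+\delta$. Its value is at least $0.004k^2$ at $p=0.37k$, and at least $k\delta$ at $p=k$. So $\eta+5k\ge\min\{0.004k^2,k\delta\}$. This contradicts \eqref{eq:eta}, both when $\delta\le0.01k$ and when $\delta>0.01k$.
\end{proof}

\subsection{\normalsize Lower bound on the size}

The $2k$ heaviest vertices have total weight less than $\lambda$, so some of them must draw extra weight from light neighbors. We use Lemma~\ref{lem:str} to count the edges that this requires.

\begin{proof}[\bf Proof of Lemma~\ref{lem:key}]
Let $T$ be the set of light vertices, and let $K$ be a set of $2k$ heaviest vertices. Put
\[
\eps=\lambda-x(K),\qquad \phi_v=\lambda x_v-x(K)=\eps-\lambda y_v,\qquad \Psi=\sum_{v\in K}(-\phi_v)_+ .
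\]
Then $0\le y(K)=\eps-\delta\le p_0<0.334k$, so $\eps<0.357k$. Let $K^+=\{v\in K:\phi_v>0\}$. Since $\phi(K)=\delta x(K)$,
\begin{equation}\label{eq:P}
P:=\phi(K^+)=\delta(\lambda-\eps)+\Psi>0 .
\end{equation}
Define
\[
\chi_v=(2x_v-1)_+,\qquad D_w=\chi(N(w)),\qquad B=\sum_{w\in T}x_w\Big(\lambda-\frac{D_w}2\Big).
\]
Every term of $B$ is positive, as $D_w\le\lambda x_w$. Finally, let
\[
\ell=\sum_{w\in K\cap T}(1-2x_w),\qquad \gamma=\ell+\chi(V\setminus K),\qquad s_v=x(K)-x(C_v),\qquad b_v=2s_v+\gamma .
\]
Note that $s_v\ge0$, $\eps+s_v=p_v+\delta$ and $\gamma=\chi(V)+2k-2x(K)$. By Lemma~\ref{lem:str}(ii),
\begin{equation}\label{eq:Zv}
x(Z_v)\ge\phi_v+s_v .
\end{equation}
By Lemma~\ref{lem:str}(iii) and $\chi(C_v)\ge2x(C_v)-|C_v|$,
\begin{equation}\label{eq:Dw}
D_w\le2k-|C_v|+\chi(V)-\chi(C_v)\le b_v\qquad\text{for all }w\in Z_v .
\end{equation}
We also have
\begin{equation}\label{eq:bv}
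b_v\le0.78k-\eps\qquad\text{for all }v\in V.
\end{equation}
Indeed, if $K\cap T\ne\emptyset$, then $\gamma=\ell\le\eps-\delta$, so $b_v\le2p_v+\delta-\eps$. If $K\cap T=\emptyset$, then Lemma~\ref{lem:str}(iv) gives $\gamma\le x(V\setminus K)-x(T)\le\sigma-s_v$, so $b_v\le p_v+\sigma+\delta-\eps$. In either case \eqref{eq:bv} follows from Lemma~\ref{lem:str}(i) and $\sigma\le0.52k$.

Let $\kappa$ be the maximum over $v\in K^+$ of
\[
\frac{\phi_v}{\phi_v+s_v}\cdot\frac{b_v}{\chi_v(\lambda-b_v/2)} .
\]
Fix a vertex $v_1$ that attains it. In the rest of the proof, the numbers $\phi,s,b,y,\chi$ are the values at $v_1$, and $a=b/\chi$. We have $\lambda y<\eps$, so $\chi=1-2y\ge1-\eps/k>0.643$. By \eqref{eq:bv}, $a\le0.78k$. Put $\tau=B/(\lambda-b/2)$.

\begin{claim}\label{cl4}
We have $a>0$, $\tau\ge\eps+s$ and $\tau\ge\frac Pa\big(1+\frac s\phi\big)$.
\end{claim}
\begin{proof}[\bf Proof of Claim~\ref{cl4}]
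Let $s'=\max\{s,s_{u^*}\}$. The set $Z_{v_1}\cup Z_0\subseteq T$ has weight at least $\eps+s'$, and its vertices have $D_w\le2s'+\gamma$. Hence $B\ge(\eps+s')(\lambda-s'-\gamma/2)$. By \eqref{eq:bv}, this expression does not increase when $s'$ is lowered to $s$. So $\tau\ge\eps+s$.

Let $v\in K^+$. By \eqref{eq:Zv} the set $Z_v$ is nonempty, and $0<\chi_v\le D_w\le b_v$ for $w\in Z_v$. In particular $a>0$. By \eqref{eq:Zv} and the definition of $\kappa$,
\[
\phi_v\le\frac{\phi_v}{\phi_v+s_v}\sum_{w\in Z_v}x_w\le\kappa\sum_{w\in Z_v}x_w\Big(\lambda-\frac{D_w}2\Big)\frac{\chi_v}{D_w}.
\]
For fixed $w$, the numbers $\chi_v$ with $w\in Z_v$ add up to at most $D_w$. Summing over $v\in K^+$ therefore gives $P\le\kappa B=\frac{\phi}{\phi+s}\,a\tau$.
\end{proof}

\begin{claim}\label{cl5}
Let $\beta=\frac{\lambda(1-y^2)}{2\chi}$. Then $m\ge2k^2+\frac\delta2(\lambda-\eps)+\beta\gamma+B-\frac74\Psi$.
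\end{claim}
\begin{proof}[\bf Proof of Claim~\ref{cl5}]
Use \eqref{eq:test} with $\psi=1$ on $T$ and $\psi=\frac12$ elsewhere. An edge inside $T$ has a nonnegative term, and an edge $vw$ with no light end has the term $\frac12(y_v+y_w)$. If $v\notin T$ and $w\in T$, the term is $y_v-\frac12x_w\ge\frac12y_v-\frac12x_w\chi_v$. Thus
\begin{equation}\label{eq:bud}
m\ge B+\frac12\sum_{v\notin T}\big(\lambda x_v+y_vd(v)\big).
\end{equation}
A vertex $v\notin T\cup K$ has $d(v)\ge\lambda x_v$ and $y_v\ge y$. So it contributes at least $\frac\lambda2(1-y_v^2)\ge\beta\chi_v$ to \eqref{eq:bud}, because $(1-t^2)/(1-2t)$ increases on $[0,\frac12)$. Together these vertices contribute at least $\beta(\gamma-\ell)$.

Let $v\in K\setminus T$. Any $q$ vertices of $K$ have weight at least $\frac12(q-\ell)$. If $d(v)<2k$, then comparing $N(v)$ with the $d(v)$ heaviest vertices gives $\lambda x_v\le x(K)-\frac12(2k-d(v)-\ell)$. So in all cases $2k-d(v)\le\ell+2(-\phi_v)_+$. Since $y_v\le\frac12$,
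\[
\lambda x_v+y_vd(v)=2k+\delta x_v-y_v(2k-d(v))\ge2k+\delta x_v-\ell y_v-(-\phi_v)_+ .
\]
Substituting into \eqref{eq:bud}, we obtain
\begin{align*}
m\ge{}&2k^2+\frac\delta2x(K)+\beta\gamma+B-\frac12\sum_{v\in K\setminus T}(-\phi_v)_+\\
&-\sum_{w\in K\cap T}\Big(k+\frac{\delta x_w}2+\Big(\beta+\frac{y(K)}2\Big)(1-2x_w)\Big).
\end{align*}
Here $\beta+\frac12y(K)\le1.574k+0.167k<\frac74k$. For $w\in K\cap T$ we have
\[
-\phi_w=\frac\lambda2-\eps+\frac\lambda2(1-2x_w)\ge0.64k+k(1-2x_w).
\]
So the term of $w$ in the last sum is at most $\frac74(-\phi_w)$, and the claim follows.
\end{proof}

Put
\[
\eps_0=\frac{\delta\lambda+\Psi}{a+\delta},\qquad \omega=\eps-\eps_0,\qquad \Delta=\frac s\chi-s=\frac{2ys}\chi\le ya .
\]

\begin{claim}\label{cl6}
$\tau\ge\eps_0+s/\chi+(\omega-\Delta)_+$.
\end{claim}
\begin{proof}[\bf Proof of Claim~\ref{cl6}]
If $\omega\ge\Delta$, this is the inequality $\tau\ge\eps+s$. Let $\omega<\Delta$. By \eqref{eq:P}, $P/a=\eps_0-\delta\omega/a$. If $\omega>0$, then $a+\delta>\delta\lambda/\eps>5\delta$. So $P/a\ge\eps_0-\Delta/4$, whatever the sign of $\omega$. Moreover,
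\[
\frac Pa-\phi=\lambda y-\omega\Big(1+\frac\delta a\Big)\ge(2k-a)y\qquad\text{and}\qquad\phi=\eps-\lambda y\le\eps\chi .
\]
Now Claim~\ref{cl4} gives
\[
\tau\ge\frac Pa+s+\frac{s(2k-a)y}{\eps\chi}\ge\eps_0-\frac\Delta4+s+\frac{2k-a}{2\eps}\,\Delta\ge\eps_0+s+\Delta ,
\]
since $2k-a\ge1.22k$ and $2\eps<0.714k$.
\end{proof}

We combine the claims. As $a-b=2ya$, we have $B=(\lambda-\frac a2)\tau+ya\tau$. Since $\tau\ge\eps\ge\max\{\lambda y,\delta\}$ and $a\ge\gamma/\chi$,
\[
ya\tau\ge\frac{\lambda y^2a}2+\frac{\delta ya}2\ge\frac{\lambda y^2\gamma}{2\chi}+\frac{\delta\Delta}2 .
\]
Hence Claims~\ref{cl5} and~\ref{cl6}, together with $\frac s\chi+\frac\gamma{2\chi}=\frac a2$, yield
\begin{align*}
m&\ge2k^2+\frac\delta2(\lambda-\eps_0)-\frac\delta2(\omega-\Delta)+\frac{\lambda\gamma}{2\chi}+\Big(\lambda-\frac a2\Big)\Big(\eps_0+\frac s\chi+(\omega-\Delta)_+\Big)-\frac74\Psi\\
&\ge2k^2+\frac\delta2(\lambda-\eps_0)+\Big(\lambda-\frac a2\Big)\Big(\eps_0+\frac a2\Big)-\frac74\Psi\\
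&=M(\lambda,a)+\Big(\frac\lambda{a+\delta}-\frac94\Big)\Psi .
\end{align*}
Since $a+\delta\le0.803k$, the coefficient of $\Psi$ is positive. Thus $m\ge M(\lambda,a)\ge M(\lambda)$, contrary to our assumption. This proves Lemma~\ref{lem:key}.
\end{proof}

\section{\normalsize Proofs of Theorems~\ref{thm1}--\ref{thm3} and Corollary~\ref{cor}}\label{sec4}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
The graph $K_k\vee tK_1$ is $F_{2k+2}$-free and attains the bound. Suppose that some other $G\in\mathcal G(m,F_{2k+2})$ has $\lambda(G)\ge g_k(m)$, so that $\Phi(G)\ge0$. Put $\Lambda=21k$ under the first hypothesis and $\Lambda=t^*k+1$ under the second. In the two cases we have, respectively,
\[
h(21k+5)=420.5k^2+225.5k+30\le500k^2,
\]
\[
h(t^*k+6)=c^*k^2+(13t^*-6.5)k+42\le c^*k^2+20k .
\]
Hence $\lambda(G)\ge\Lambda+5$.

Pass to a component with the same spectral radius. If this removes an edge, then $\Phi$ becomes positive, so the component is not of the form $K_k\vee tK_1$. Now apply Lemma~\ref{lem:del} repeatedly, each time keeping a component with the largest spectral radius. After each step $\Phi>0$, so the process can continue until the spectral radius first drops below $\Lambda+1$. By then it has decreased by more than $4$. We obtain a connected $F_{2k+2}$-free graph $G'$ whose spectral radius $\lambda$ satisfies
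\[
\Lambda<\lambda<\Lambda+1,\qquad\text{and}\qquad\Phi(G')>1 .
\]
For $\Lambda=21k$ this contradicts Lemma~\ref{lem:far}. For $\Lambda=t^*k+1$ we have $\lambda<2.0228k+2\le2.023k$. Lemma~\ref{lem:key} and \eqref{eq:slope} then give $e(G')\ge M(\lambda)\ge h_0(\lambda)+5k>h(\lambda)$, again a contradiction.
\end{proof}

The next construction shows that Lemma~\ref{lem:key} is sharp up to $O(k)$. It has the shape of Kopylov's extremal graphs for long cycles~\cite{Ko}, with the dominating clique replaced by a regular graph of density one half.

\begin{lem}\label{lem:con}
Let $k\ge10^4$ and $2k<\lambda\le2.023k$. There is an $F_{2k+2}$-free graph with spectral radius greater than $\lambda$ and size at most $M(\lambda)+5k$. If $\lambda\ge2.01k$, its size is at most $M(\lambda)+k$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:mu}, $M(\lambda)=M(\lambda,a_0)$ for some $a_0\in(12\delta,0.35k)$. Choose an integer $a=2j+1\in[a_0,a_0+4)$ with $j$ even, and let $Q$ be a $j$-regular graph on $a$ vertices. Put
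\[
G_{j,t}=Q\vee(K_{2k-2j}\cup tK_1).
\]
Vertices outside $Q$ have degree at most $2k$. A path in the neighborhood of a vertex of $Q$ contains at most $j$ vertices of $Q$. Removing them leaves at most $j+1$ subpaths, each of which lies in the clique or is a single vertex. So the path has at most $j+(2k-2j)+j=2k$ vertices, and $G_{j,t}$ is $F_{2k+2}$-free.

Give the value $1$ to the vertices of $Q$, the value $a/(a+\delta)$ to those of the clique, and the value $a/\lambda$ to the others. The eigenvalue equations for $\lambda$ hold outside $Q$. At a vertex of $Q$, the sum over the neighbors exceeds $\lambda$ exactly when
\[
at>\lambda\Big(\lambda-j-\frac{(2k-2j)a}{a+\delta}\Big)=\lambda j+\frac{\lambda(\lambda+1)\delta}{a+\delta}.
\]
Let $t$ be the least such integer. Then $\lambda(G_{j,t})>\lambda$, and
\[
e(G_{j,t})=\binom{2k+1}2-\frac{aj}2+at\le M(\lambda,a)+\frac{5a}4+\frac{\lambda\delta}{a+\delta}\le M(\lambda,a)+0.6k .
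\]
Since $\partial_aM\le\lambda/2$, we have $M(\lambda,a)\le M(\lambda)+2\lambda$. If $\delta\ge0.01k$, then $\partial_a^2M\le2\lambda^2\delta/(13\delta)^3<40$ on $[a_0,a]$. As $\partial_aM$ vanishes at $a_0$, in this case $M(\lambda,a)\le M(\lambda)+320$. Both bounds follow.
\end{proof}

In the next two proofs we add disjoint edges whenever a larger size is needed. This creates no fan and does not decrease the spectral radius.

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
Let $\lambda=g_k(m)$. Then $h(\lambda)=m\le h_0(t^*k)<h(t^*k)$, so $\lambda<t^*k$.

If $\lambda\le2k$, attach $m-\binom{2k+1}2$ pendant edges to a vertex of $K_{2k+1}$. This graph is $F_{2k+2}$-free. Its spectral radius exceeds $2k$ unless $m=\binom{2k+1}2$, and in that case $m<h(2k)$, so $\lambda<2k$.

If $\lambda>2k$, use Lemma~\ref{lem:con}. By \eqref{eq:slope}, its graph has size at most $h_0(\lambda)+k$ when $\lambda\ge2.01k$, and at most $h_0(\lambda)-0.06k^2+5k$ otherwise. Both numbers are less than $h(\lambda)=m$.
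\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm3}]
Let $m\le2k^2$. Every graph of size $m$ has spectral radius at most $\sqrt{2m}$. The largest clique with at most $m$ edges is $F_{2k+2}$-free and has spectral radius at least $\sqrt{2m}-2$.

Let $m\ge c^*k^2$. Theorem~\ref{thm1} gives the upper bound $g_k(m+20k)$, and a graph $K_k\vee tK_1$ gives the lower bound $g_k(m-k)$. Both are $g_k(m)+O(1)$.

Let $2k^2<m<c^*k^2$ and $\lambda_0=k\mu^{-1}(m/k^2)$, so that $\lambda_0<t^*k$ and $m=M(\lambda_0)\le h_0(\lambda_0)$. Suppose that $G\in\mathcal G(m,F_{2k+2})$ has $\lambda(G)>\lambda_0$. Deleting an edge lowers the spectral radius by at most $1$. So $G$ has a connected subgraph $G'$ with spectral radius $\lambda\in(\lambda_0,\lambda_0+1]$. Then $e(G')\le m<M(\lambda)$ and $\Phi(G')\ge h(\lambda)-h_0(\lambda_0)>1$, which contradicts Lemma~\ref{lem:key}. Thus $\lambda_0$ is an upper bound.

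For the lower bound, recall from Lemma~\ref{lem:mu} that $M$ has slope at least $9k$ and tends to $2k^2$ as $\lambda\to2k$. If $m>2k^2+5k$, apply Lemma~\ref{lem:con} to the number $\lambda>\lambda_0-1$ with $M(\lambda)=m-5k$. Otherwise $\lambda_0<2k+1$, and $K_{2k}$ has spectral radius greater than $\lambda_0-2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
Each listed graph $H$ is a subgraph of $F_{2k+2}$, so $\mathcal G(m,H)\subseteq\mathcal G(m,F_{2k+2})$. None of them has a vertex cover of size $k$, so $K_k\vee tK_1$ is $H$-free. Now apply Theorem~\ref{thm1}.
\end{proof}

\section{\normalsize Concluding remarks}\label{sec5}

Let $m_0(k)$ be the least integer such that the conclusion of Theorem~\ref{thmLZZ} holds for all $m\ge m_0(k)$. We have shown that $m_0(k)\le500k^2$ for all $k\ge3$, and that $c^*k^2<m_0(k)\le\lceil c^*k^2+20k\rceil$ for $k\ge10^4$. The numbers $20$, $500$ and $10^4$ were not optimized.

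The threshold for the other fan $F_{2k+1}$ in the conjecture of Yu, Li and Peng is also $c^*k^2+O(k)$. The upper bound is in Corollary~\ref{cor}. For the lower bound, let $k>10^4$ and apply Lemma~\ref{lem:con} with $k-1$ in place of $k$ and $\lambda=t^*(k-1)-1$. By \eqref{eq:slope}, this gives an $F_{2k}$-free graph with spectral radius greater than $\lambda$ and fewer than $h(\lambda)$ edges. So the bound $g_k(m)$ fails at $m=\lfloor h(\lambda)\rfloor=c^*k^2-O(k)$. We do not claim that $c^*$ is the right constant for the remaining graphs in Corollary~\ref{cor}.

Our results do not determine the linear term of $m_0(k)$, nor the exact extremal graphs below the threshold. Lemmas~\ref{lem:key} and~\ref{lem:con} suggest the following question.

\begin{pb}
Determine $m_0(k)$ exactly. For large $k$ and $\binom{2k+1}2\le m\le c^*k^2$, can every graph with the largest spectral radius in $\mathcal G(m,F_{2k+2})$ be obtained from some graph $G_{j,t}$ by changing $o(k^2)$ edges?
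\end{pb}

\end{document}
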